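\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sJ}{\overline{\mathscr{J}}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\tG}{\widetilde{G}}
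\newcommand{\Va}{\bV^{\mathrm{adm}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\renewcommand{\phi}{\varphi}
\newcommand{\df}[1]{{\bf\textsf{#1}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[$\bigwedge^3(9)$ and compactified Jacobians]{$\bigwedge^3(9)$ over the integers and compactified Jacobians of genus $2$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains and Sam matched stable trivectors in nine variables over a field with $3$-coverings of Jacobians of smooth genus $2$ curves. We extend this to an equivalence of stacks over $\bZ$ in which the curve may be singular and the Jacobian is compactified. The equivalence reaches every trivector with finite stabilizer and, outside characteristic $2$, misses exactly the limits of $3\times3\times3$ tensors. It gives a minimization theorem with no excluded primes.
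\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Rains and Sam \cite{RS}, which builds on \cite{GSW,GS}. Let $\bk$ be a field. A stable trivector $\gamma\in\bigwedge^3\bk^9$ determines a smooth genus $2$ curve $C$, a Weierstrass point $P\in C(\bk)$, and a surface in $\bP^8$ which is a $3$-covering of the Jacobian $J$ of $C$. By \cite[Theorem 5.5]{RS}, this identifies the stable $\PGL_9(\bk)$-orbits in $\bP(\bigwedge^3\bk^9)$ with the triples $(C,P,\psi)$ in which $\psi$ lies in the kernel of $\rH^1(\bk;J[3])\to\rH^1(\bk;\PGL_9)$. We replace the field by an arbitrary scheme, and we determine how far beyond the stable locus the correspondence goes.

In detail, over a scheme $S$ we consider:
\begin{itemize}
\item a pointed curve $(C,P)$, possibly singular, given locally by $y^2+h(x)y=f(x)$ with $\deg h\le2$ and $f$ monic of degree $5$;
\item a torsor $T$ under $J=\Pic^0_{C/S}$, with a map $\psi\colon T\to\Jb$ to the compactified Jacobian such that $\psi(a\cdot t)=a^{3}\otimes\psi(t)$.
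\end{itemize}
Our main result, Theorem~\ref{thm:main}, is that the stack of these data is an open substack of $[\bP(\bigwedge^3\bZ^9)/\PGL_9]$. Adding a tangent vector at $P$ gives an open substack of $[\bigwedge^3\bZ^9/(\SL_9/\bmu_3)]$, which is the refinement sought in \cite[Remark 2.2]{RS}. Call the trivectors that occur admissible. We show that:
\begin{itemize}
\item in every characteristic, each trivector with finite stabilizer is admissible;
\item outside characteristic $2$, the inadmissible trivectors are exactly the limits of $3\times3\times3$ tensors, and form an irreducible variety of codimension $3$;
\item in characteristic $0$, $\gamma$ is admissible if and only if multiplication by $\gamma$ from $\bigwedge^3$ to $\bigwedge^6$ has its generic rank $80$.
\end{itemize}
The stabilizer of a general $3\times3\times3$ tensor is not commutative, so over $\bZ[1/2]$ no larger open set can be described by an action of $J$. In characteristic $2$ we do not identify the inadmissible locus; we only show that it has codimension at least $2$.

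The closest earlier work concerns smooth curves. Romano and Thorne \cite{RT} construct orbits over $\bQ$-algebras when the discriminant is a unit, keeping track of the tangent vector, and obtain integral representatives outside finitely many primes. Fisher and Radi\v{c}evi\'c \cite{FR} give an elementary treatment over any field, with explicit normal forms. They remark, omitting the details, that their methods can be adapted to describe compactified Jacobians. They also prove a minimization theorem for locally soluble trivectors over $\bQ$, up to powers of $3$. Our Theorem~\ref{thm:min} has no such restriction and holds over every Dedekind domain. We borrow from \cite{RT} and from Laga \cite{Laga} the ideas of extending orbits across codimension $2$ and of getting integral orbits from compactified Jacobians. Singular curves enter the description of regular binary quartics in a similar way in \cite{HLN}.

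The paper is arranged as follows. In \S\ref{sec:inv} we collect the invariant theory that we need, and in \S\ref{sec:cov} we define the stack of $3$-coverings. In \S\ref{sec:fam} we write down one family of trivectors which is a smooth atlas for both stacks. We compare the two resulting groupoids in \S\ref{sec:equiv}; the key point is that two generators of an infinite cyclic class group which agree modulo $3$ are equal. In \S\ref{sec:inadm} we find the inadmissible locus, and \S\ref{sec:comp} contains the applications to integral models.

\subsection{Notation}

$V_9$ is a free module with basis $e_1,\dots,e_9$. We abbreviate $e_i\wedge e_j$ to $[ij]$ and $e_i\wedge e_j\wedge e_k$ to $[ijk]$. We regard $\bV=\bigwedge^3V_9$ as an affine space over $\bZ$. Put $\tG=\GL_9/\bmu_3$, and let $G=\SL_9/\bmu_3$ be the kernel of $\det\colon\tG\to\bG_m$. The kernel of $\tG\to\PGL_9$ is the group of scalars on $\bV$, so
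\[
[(\bV\setminus0)/\tG]=[\bP(\bV)/\PGL_9].
\]
Stability refers to $G$, as do stabilizers unless we say otherwise. Two trivectors are S-equivalent if all $G$-invariants agree on them. Cohomology of group schemes is flat cohomology.

\section{Invariant theory preliminaries}\label{sec:inv}

\subsection{The grading of $\fe_8$}\label{ss:e8}

Over $\bC$, the group $E_8$ has an automorphism $\theta$ of order $3$ with fixed group $G$. For a primitive cube root of unity $\zeta$, the $\zeta^i$-eigenspaces $\fg_i\subset\fe_8$ are $\fg_0=\fsl_9$, $\fg_1=\bigwedge^3V_9$ and $\fg_2=\bigwedge^6V_9$. The bracket on $\fg_1$ is the exterior product. We use the following facts from \cite{Vin,EV}; see also \cite[\S\S2.2, 6.2]{RS}.

Two trivectors are S-equivalent exactly when their semisimple parts are conjugate. Each S-equivalence class has dimension $80$ and contains finitely many orbits. Every semisimple trivector is conjugate into a $4$-dimensional Cartan subspace $\fh$, whose centralizer is a Cartan subalgebra with no nonzero $\theta$-fixed vector. The points of $\fh$ which are not regular in $\fe_8$ form $40$ hyperplanes, each conjugate to the span $\fh'$ of
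\[
[123]+[456]+[789],\qquad[147]+[258]+[369],\qquad[159]+[267]+[348].
\]
Finally, the unstable locus is the orbit closure of
\[
\gamma_0=[267]+[258]+[348]+[169]+[357]+[249]+[178]+[456],
\]
which is regular nilpotent in $\fe_8$ and has finite stabilizer.

\subsection{Stable elements}

For $\xi\in V_9^*$ let $\Phi(\xi)\in\bigwedge^2V_9$ be the contraction of $\gamma$ with $\xi$, and let $X(\gamma)\subset\bP(V_9^*)$ be the scheme where $\Phi$ has rank at most $4$. Part (a) below is \cite[Proposition 2.12]{RS}. For (b) and (c) see \cite[\S3]{RS}, or \cite[Theorem 2.7, Corollary 2.10]{FR}. We need (c) only in characteristic $0$, where it goes back to \cite{GSW,GS}.

\begin{proposition}\label{prop:known}
Let the ground field be algebraically closed.
\begin{enumerate}
\item[(a)] The non-stable trivectors form an irreducible hypersurface.
\item[(b)] If $\gamma$ is stable, then $X=X(\gamma)$ is smooth, and is a torsor under an abelian surface.
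\item[(c)] In that case, for $p\in X$, the curve $C_p=X\cap\bP(\ker\Phi(p))$ is a smooth theta divisor, and $t(C_p)=C_{t(p)}$ for every translation $t$. The surface $X$ spans $\bP^8$, and $\cO_X(1)$ is algebraically equivalent to $\cO_X(3C_p)$.
\end{enumerate}
\end{proposition}

In (b), $\Phi$ has rank exactly $4$ along $X$ \cite[Lemma 3.1]{RS}, so $X$ is locally cut out by six equations. Hence these surfaces form a smooth projective family over the stable locus of $\bV$.

\subsection{Unstable elements}

\begin{lemma}\label{lem:null}
Over any algebraically closed field, the unstable locus $\cN$ is irreducible of dimension at most $80$. If $Y$ is a closed $\GL_9$-stable set of trivectors which does not contain $\cN$, then $Y$ has codimension at least $2$, and all of its points have infinite stabilizer.
\end{lemma}

\begin{proof}
Give the $e_i$ the weights $(5,3,2,1,0,-1,-2,-3,-4)$. The $44$ monomials of weight $\le0$ span a Borel-stable subspace. It contains $\gamma_0$, and its points are unstable because the weights have positive sum. Its translates sweep out a closed subset $\cN'$ of $\bV$ over $\bZ$, whose geometric fibers are irreducible of dimension at most $36+44=80$. For any diagonal $1$-parameter subgroup of $\SL_9$, the span of the monomials of positive weight lies in $\cN'$ over $\bQ$ by \S\ref{ss:e8}, and hence over $\bZ$. By the Hilbert--Mumford criterion, each fiber of $\cN'$ is the whole unstable locus.

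A hypersurface component of $Y$ would be the zero set of a homogeneous invariant, and would contain $\cN$. Suppose that $\gamma\in Y$ has finite stabilizer. If $\gamma$ is unstable, its orbit is dense in $\cN$. Otherwise $\overline{\GL_9\gamma}$ has dimension $81$. Choose a homogeneous invariant $I$ of positive degree with $I(\gamma)\ne0$. On $\overline{\GL_9\gamma}$, each homogeneous invariant has a power proportional to a power of $I$. So $I$ cuts out an $80$-dimensional subset of $\cN$ there. In both cases $\cN\subset Y$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:big}
The points of $\bV$ with infinite stabilizer in $\tG$ form a closed subset of codimension at least $2$.
\end{corollary}

\begin{proof}
A semistable point with finite stabilizer in $G$ has finite stabilizer in $\tG$. Such points are dense in each fiber over $\bZ$ by Proposition~\ref{prop:known}(a). Over $\bQ$ their complement has codimension at least $2$ by Lemma~\ref{lem:null}, since $\gamma_0$ has finite stabilizer.
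\end{proof}

\section{$3$-coverings of compactified Jacobians}\label{sec:cov}

A \df{Weierstrass curve} over $S$ is a pair $(C,P)$ which is locally isomorphic to the double cover of $\bP^1$, in the total space of $\cO(3)$, given by
\begin{equation}\label{eq:W}
y^2+(a_1x^2+a_3x+a_5)y=x^5+a_2x^4+a_4x^3+a_6x^2+a_8x+a_{10},
\end{equation}
together with its section at infinity. The fibers are geometrically integral of arithmetic genus $2$ and are smooth at $P$. Over a field, the smooth Weierstrass curves are the genus $2$ curves with a rational Weierstrass point. Isomorphisms between equations \eqref{eq:W} are the substitutions
\[
(x,y)\mapsto(\alpha^2x+b_2,\ \alpha^5y+b_1x^2+b_3x+b_5).
\]
They form a group $\Gamma=U\rtimes\bG_m$, where $U$ is given by $\alpha=1$. So the stack of Weierstrass curves is $\sW=[\bA^8/\Gamma]$.

\begin{lemma}\label{lem:isom}
\begin{enumerate}
\item[(a)] The map $U\times\bA^8\to\bA^8\times\bA^8$, $(b,c)\mapsto(bc,c)$, is finite. In particular, the automorphisms of $(C,P)$ which fix a nonzero tangent vector at $P$ form a finite group scheme, which is trivial in characteristic $0$.
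\item[(b)] Consider two Weierstrass curves over a normal integral noetherian scheme. Suppose that in codimension $1$ neither has $y^2=x^5$ as a geometric fiber. Then every isomorphism between their generic fibers extends.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All coordinates have positive weight for $\bG_m$. By the graded Nakayama lemma, it suffices to show that over a field only $1\in U$ preserves $y^2=x^5$. Such a substitution fixes the singular point, so $b_2=b_5=0$. Then $2y(b_1x^2+b_3x)+(b_1x^2+b_3x)^2=0$, so $b_1=b_3=0$.

(b) As $\Gamma$ is affine, we may work over a discrete valuation ring. Let $c,c'$ be integral equations with $c'=b\cdot(\alpha^ic_i)_i$. After exchanging them if necessary, $\alpha$ is integral, and then $b$ is integral by (a). If $\alpha$ were not a unit, $c'$ would reduce to an equation isomorphic to $y^2=x^5$.
\end{proof}

Let $J=\Pic^0_{C/S}$. Let $\Jb$ be the moduli scheme of torsion-free rank $1$ sheaves of Euler characteristic $-1$ on $C$, taken up to line bundles from the base. It is projective over $S$ \cite{AK}, and its geometric fibers are integral surfaces \cite{AIK}. Write $\sJ\to\sW$ for the universal one.

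\begin{lemma}\label{lem:orbits}
Let $\bk$ be algebraically closed and $F\in\Jb(\bk)$. Then $F$ is the direct image of a line bundle on a unique partial normalization $C'\to C$. The curve $C'$ is obtained by adjoining $(y-v)/u$ for some $u,v\in\bk[x]$ with $u$ monic, and the stabilizer of $F$ under tensor product is
\[
K_u=\ker(J\to\Pic^0C')=(\cO_{C'}/u)^\times/(\bk[x]/u)^\times,
\]
of dimension $\deg u$. If $2\ne0$ in $\bk$ and $C$ is $y^2=f$, then the $J$-orbits in $\Jb$ correspond to the monic $u$ with $u^2\mid f$.
\end{lemma}

\begin{proof}
Away from $P$, the sheaf $F$ is a free $\bk[x]$-module of rank $2$. Write the matrix of $y$ as $v+uy'$, where $y'$ is not scalar at any point. Then $F$ is locally cyclic over $\bk[x,y']$, which is therefore its endomorphism ring. This defines $C'$. We recover $C$ by pinching the subscheme $u=0$ of $C'$ onto $\Spec\bk[x]/u$, so $J\to\Pic^0C'$ is surjective with the stated kernel. For $y^2=f$ the matrix of $y$ has trace zero, and we may take $v=0$.
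\end{proof}

\begin{definition}
Let $J$ act on $\Jb$ by $(a,F)\mapsto a^3\otimes F$, and let $\sX\to\sW$ be the quotient stack of $\sJ$ by this action. An object of $\sX$ consists of a Weierstrass curve, a $J$-torsor $T$, and an equivariant map $\psi\colon T\to\Jb$. We call $\psi$ a \df{$3$-covering}.
\end{definition}

For smooth $C$ this is the usual notion.

\section{A family of trivectors}\label{sec:fam}

\subsection{Admissible trivectors}

Let $V_5=\langle e_1,\dots,e_5\rangle$. To $\sigma=(m_1,m_2,m_3,n_1,n_2,n_3)\in V_5^{6}$ we attach
\begin{equation}\label{eq:gamma}
\begin{split}
\gamma_\sigma={}&[123]+e_4\wedge([16]+[27]+[38])\\
&+m_1\wedge[69]+m_2\wedge[79]+m_3\wedge[89]+n_1\wedge[78]+n_2\wedge[86]+n_3\wedge[67].
\end{split}
\end{equation}
Its contraction with $e_5^*$ is a $2$-form $\omega$ in $e_6,\dots,e_9$, with Pfaffian $\delta=\sum_ie_5^*(m_i)e_5^*(n_i)$. Let $\Sigma\subset\bA^{30}_\bZ$ be the open subscheme where $\delta$ is invertible and the three vectors $x_1e_i-x_0m_i$ are independent for all $(x_0:x_1)\in\bP^1$.

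\begin{proposition}\label{prop:smoothV}
The map $\tG\times\Sigma\to\bV$, $(g,\sigma)\mapsto g\gamma_\sigma$, is smooth.
\end{proposition}

\begin{proof}
We check over a field that the differential at $(1,\sigma)$ is surjective. Put $A=\langle e_1,\dots,e_4\rangle$ and $B=\langle e_6,\dots,e_9\rangle$. Write $\gamma=\gamma_\sigma$, and let $\partial_j$ be contraction with $e_j^*$. The image $M$ of the differential contains $V_5\wedge\bigwedge^2B$ and all $V_9\wedge\partial_j\gamma$. Since $\omega=\partial_5\gamma$ is nondegenerate, $M$ contains $B\wedge\omega=\bigwedge^3B$.

Modulo $V_9\wedge B$, the six forms $\partial_j\gamma$ with $j=1,2,3,6,7,8$ are
\[
[23],\quad[31],\quad[12],\quad[41],\quad[42],\quad[43],
\]
which is a basis of $\bigwedge^2A$. Multiplying them by $B$ gives $\bigwedge^2A\wedge B\subset M$. The first three forms do not involve $e_5$, and multiplying them by $A$ gives $\bigwedge^3A\subset M$. So $M$ contains $\bigwedge^3(A\oplus B)$. For $j\ge6$ we have $\partial_j\gamma\equiv-e_5\wedge\partial_j\omega$ modulo $\bigwedge^2(A\oplus B)$, so $M$ contains $e_5\wedge A\wedge B$. Finally, multiplying the six forms by $e_5$ gives $e_5\wedge\bigwedge^2A\subset M$.
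\end{proof}

The image $\Va$ of this map is open, and we call its points \df{admissible}. For example, $\sigma=(e_3,e_4,e_5,0,0,e_5)$ gives
\[
\gamma_*=[123]+[416]+[427]+[438]+[369]+[479]+[589]+[567].
\]
Each of these monomials has weight $9$ when the $e_i$ have weights
\begin{equation}\label{eq:wts}
(w_1,\dots,w_9)=(4,3,2,1,0,4,5,6,3).
\end{equation}
Since $\sum w_i=28\neq27$, the trivector $\gamma_*$ is unstable in every characteristic. Lemma~\ref{lem:null} now gives the following.

\begin{corollary}\label{cor:finite}
Over any field, every trivector with finite stabilizer is admissible, and the inadmissible locus has codimension at least $2$.
\end{corollary}

\subsection{The spectral curve}

We attach a curve and a sheaf to $\sigma\in\Sigma(S)$ by the spectral construction \cite{BNR}; compare the correspondence between binary quadratic forms and modules in \cite{Wood}. Put $x=x_1/x_0$, and define a rank $2$ bundle $\cE$ on $\bP^1_S$ by
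\begin{equation}\label{eq:res}
0\to\cO(-1)^3\xrightarrow{\ (x_1e_i-x_0m_i)\ }V_5\otimes\cO\to\cE\to0.
\end{equation}
Thus $\rH^0(\cE)=V_5$ and $m_i=xe_i$ as sections. The formula
\[
s\wedge s'\wedge\bigwedge_{i=1}^3(x_1e_i-x_0m_i)=\{s,s'\}\,e_1\wedge\dots\wedge e_5
\]
defines a perfect alternating pairing on $\cE$ with values in $\cO(3)$. Define
\[
\eta\colon\cE\to\cE(3),\qquad\eta(s)=\{e_4,s\}e_4-\sum_{i=1}^3\{n_i,s\}e_i.
\]
Near infinity, put $t=1/x$ and use the frame $e_4,e_5$. Since $e_i=tm_i$ for $i\le3$, the matrix of $\eta/x^3$ is
\[
\begin{pmatrix}O(t)&1+O(t)\\ \delta t+O(t^2)&O(t)\end{pmatrix}.
\]
Hence $\det(y-\eta)=y^2+hy-f$, where $\deg h\le2$ and $f$ is a quintic with leading coefficient $\delta$. After rescaling $x$ and $y$, this defines a Weierstrass curve $(C_\sigma,P)$. Letting $y$ act by $\eta$ turns $\cE$ into a flat family $L_\sigma$ of torsion-free rank $1$ sheaves on $C_\sigma$, of Euler characteristic $5$. Put $F_\sigma=L_\sigma(-6P)$. We have defined a morphism $\Sigma\to\sJ$.

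For $\gamma_*$ we find $\eta(e_1)=x^2e_2$ and $\eta(e_2)=x^3e_1$. So its curve is $y^2=x^5$, and its sheaf comes from the normalization.

\begin{proposition}\label{prop:smoothJ}
The morphism $\Sigma\to\sJ$ is smooth of relative dimension $25$, with geometrically irreducible fibers. Every point of $\sJ$ with values in a local ring lifts to $\Sigma$.
\end{proposition}

\begin{proof}
Let $(C,P,F)$ be given. Work locally on the base, put $L=F(6P)$, and trivialize $L$ along $P$. We describe the lifts to $\Sigma$ by three successive choices.

First choose $x\in\rH^0(\cO(2P))$ with a pole of exact order $2$, and a generator of the line $\rH^0(\cO(5P))/\langle1,x,x^2\rangle$, represented by some $y$. This gives $3$ parameters. Put $\cE=x_*L$. On each fiber $\rH^1(L(-2P))=0$, since it is dual to $\operatorname{Hom}(F,\cO(-2P))$. So $\cE$ has splitting type $(1,2)$ or $(0,3)$.

Next choose a basis $e_1,e_2,e_3$ of $\rH^0(L(-2P))$, a section $e_5$ of $L$ with value $1$ at $P$, and a section $e_4$ of $L$ which agrees with $(y/x^3)e_5$ on the divisor $2P$. This gives $9+4+3$ parameters. Put $m_i=xe_i$. Then \eqref{eq:res} is exact, as one sees on each summand of $\cE$.

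It remains to choose the $n_i$ so that $\eta-y\in\langle1,x,x^2\rangle$. Identify $\cE\otimes\cE$ with $\mathcal{H}om(\cE,\cE(3))$ by $s\otimes s'\mapsto\{s,-\}s'$. The scalar endomorphisms form the kernel of the map to $\Sym^2\cE$. By the choice of $e_4$, the section $e_4\otimes e_4-y$ vanishes at infinity. So the condition is that $e_4\otimes e_4-y$ and $\sum n_i\otimes e_i$ have the same image in $\rH^0((\Sym^2\cE)(-1))$. For both splitting types, $(\Sym^2\cE)(-1)$ has no $\rH^1$, and
\[
\rH^0(\cE)\otimes\rH^0(\cE(-1))\to\rH^0((\Sym^2\cE)(-1))
\]
is a surjection from rank $15$ to rank $9$. The solutions therefore form a torsor under a vector bundle of rank $6$. For each solution, $\eta$ is a Weierstrass coordinate on $C$, so $\delta$ is a unit and $(C_\sigma,L_\sigma)=(C,L)$.

Every lift arises from exactly one such sequence of choices. Each choice is parametrized by a smooth scheme with geometrically irreducible fibers and Zariski local sections.
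\end{proof}

\begin{lemma}\label{lem:theta}
Let $\sigma$ be a geometric point of $\Sigma$ of characteristic $0$ with $\gamma_\sigma$ stable and $C_\sigma$ smooth. Then $L_\sigma$ embeds $C_\sigma$ in $\bP(V_5^*)\subset\bP(V_9^*)$, taking $P$ to $p=[e_5^*]$ and $C_\sigma$ onto the theta divisor $C_p\subset X(\gamma_\sigma)$.
\end{lemma}

\begin{proof}
Here $V_5^*=\langle e_1^*,\dots,e_5^*\rangle=\ker\Phi(p)$. The line bundle $L_\sigma$ has degree $6$, so it is very ample, and $e_1,\dots,e_4$ vanish at $P$. By Proposition~\ref{prop:known}(c), it suffices to show that $\Phi(\xi)$ has rank at most $4$ at a general point $\xi$ of the image.

Such a $\xi$ is a linear form on a fiber $\cE_x$ whose kernel is preserved by $\eta$. Write $\xi_i=\xi(e_i)$. If $s$ spans the kernel, then $\{-,s\}$ is proportional to $\xi$. Hence
\[
\xi(m_i)=x\xi_i,\qquad\xi_4^2=\sum_{i=1}^3\xi(n_i)\xi_i.
\]
The shape of \eqref{eq:gamma} and these equations are preserved by $\SL_3$ acting on $\langle e_1,e_2,e_3\rangle$ and dually on $\langle e_6,e_7,e_8\rangle$. So we may assume $(\xi_1,\xi_2,\xi_3)=(1,0,0)$. Modulo multiples of $e_6$,
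\[
\Phi(\xi)\equiv[23]+\xi_4([27]+[38])+\xi_4^2[78]=(e_2-\xi_4e_8)\wedge(e_3+\xi_4e_7).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:class}
Let $R\to\Sigma$ be smooth, and let $(C,F)$ be the induced curve and sheaf over $R$. The total space $C$ is normal. If $C$ is not regular at $z$, then the divisor class group of $\cO_{C,z}$ is infinite cyclic and is generated by $F$.
\end{lemma}

\begin{proof}
We may assume that $z$ is not on $P$. Suppose that $\cE$ has type $(0,3)$ on the fiber through $z$. On that fiber $F$ has a section, so it is trivial. Near this point of $R$, the map to $\sJ$ lands in the universal $J$, so $R\to\sW$ is smooth. The universal curve \eqref{eq:W} is smooth over $\bZ$, as we can solve for $a_{10}$. So $C$ is regular at $z$.

If the type is $(1,2)$, then $e_1,e_2,e_3$ generate $\cE$ over the affine line. Choose a local frame of $\cE$ which does not depend on the $n_i$. Then $y-\eta(x)$ is a smooth map from an open subset of $\bA^2\times\Sigma$ to the space of $2\times2$ matrices, because it is affine linear and surjective in the $n_i$. So near $z$, the scheme $C$ is smooth over the cone $Q$ of singular matrices, and $F$ is the pullback of the cokernel of the universal matrix. In particular $C$ is normal, and it is regular away from the preimage of the zero matrix.

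Suppose that $z$ maps to the zero matrix. Pull back the small resolution
\[
\{(M,\xi)\in Q\times\bP^1\mid\xi M=0\}\to Q
\]
to get a regular scheme $Z\to\Spec\cO_{C,z}$ with closed fiber $\bP^1$. The exceptional locus has codimension $2$, so the class group is $\Pic Z$, and $F$ corresponds to $\cO(1)$. It remains to see that a line bundle of degree $0$ on the closed fiber is trivial. If $\mathcal I$ is the ideal of that fiber, each $\mathcal I^j/\mathcal I^{j+1}$ is a globally generated sheaf on $\bP^1$, so it has no $\rH^1$. Thus a trivializing section on the fiber lifts to all orders. By the theorem on formal functions it lifts to $Z$, where it vanishes nowhere.
\end{proof}

\section{Matching the two sides}\label{sec:equiv}

By Propositions~\ref{prop:smoothV} and~\ref{prop:smoothJ}, $\Sigma$ is a smooth atlas for both $\sX$ and $[\Va/\tG]$. The corresponding groupoids are the separated schemes
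\begin{align*}
R_1&=\{(\sigma,\sigma',\phi,a)\mid\phi\colon(C_\sigma,P)\cong(C_{\sigma'},P),\ a\in\Pic^0C_\sigma,\ \phi^*F_{\sigma'}=a^3\otimes F_\sigma\text{ in }\Jb\},\\
R_2&=\{(\sigma,\sigma',g)\mid g\in\tG,\ g\gamma_\sigma=\gamma_{\sigma'}\}.
\end{align*}
Their projections to $\Sigma$ are smooth of the same relative dimension, $25+2=81+30-84$. A geometric fiber of $R_1\to\Sigma$ maps smoothly onto a Jacobian with irreducible fibers, so it is irreducible. Hence $R_1$ is irreducible too.

Let $\Sigma^0\subset\Sigma_\bQ$ be the dense open set where $\gamma_\sigma$ is stable and $C_\sigma$ is smooth. Let $R_i^0$ be the restriction of $R_i$ to $\Sigma^0$. It is dense in $R_i$.

\begin{lemma}\label{lem:generic}
There is a morphism of groupoids $\rho\colon R_2^0\to R_1^0$ which is an open immersion. In particular, $R_2$ is irreducible.
\end{lemma}

\begin{proof}
Over $R_2^0$ we have abelian schemes $X=X(\gamma_\sigma)$ and $X'=X(\gamma_{\sigma'})$, each with origin $p$, and an isomorphism of schemes $g\colon X\to X'$. Let $t$ be the translation of $X$ for which $gt$ preserves the origin. By Lemma~\ref{lem:theta} and Proposition~\ref{prop:known}(c), $gt$ restricts to an isomorphism $\phi\colon(C_\sigma,P)\to(C_{\sigma'},P)$. Put
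\[
a=\big(t^*\cO_X(C_\sigma)\otimes\cO_X(-C_\sigma)\big)\big|_{C_\sigma}.
\]
As $\cO_X(1)$ is algebraically equivalent to $\cO_X(3C_\sigma)$, we get
$\phi^*L_{\sigma'}=t^*\cO_X(1)|_{C_\sigma}=a^3\otimes L_\sigma$
on every geometric fiber. Since $R_2^0$ is reduced, $\rho(g)=(\phi,a)$ is a point of $R_1^0$. The map $t\mapsto a$ is a group isomorphism that depends only on the principal polarization and the embedded curve. So the identity $(g't')(gt)=(g'g)(g^{-1}t'g)t$ shows that $\rho$ respects composition.

On geometric points, $a$ determines $t$, and $\phi$ determines $gt$ because $C_\sigma$ generates $X$. Since $X$ spans $\bP^8$, we recover the image of $g$ in $\PGL_9$, and then $g\gamma_\sigma=\gamma_{\sigma'}$ determines $g$. Thus $\rho$ is a geometrically injective map between smooth $\bQ$-schemes of the same dimension, hence an open immersion.
\end{proof}

\begin{proposition}\label{prop:extend}
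The map $\rho$ extends to a morphism of groupoids $R_2\to R_1$.
\end{proposition}

\begin{proof}
The curve $y^2=x^5$ is a point of codimension $4$ in each fiber of $\sW$ over $\bZ$, and both maps $R_2\to\sW$ have fibers of constant dimension. So $\phi$ extends by Lemma~\ref{lem:isom}. Use it to identify the two curves over $R_2$. We then have one curve $C$ with two sheaves $F$ and $F'$.

Extend $a$ from the generic fiber to a Weil divisor $D$ on $C$. The class $[F']-[F]-3[D]$ is represented by a vertical divisor. The fibers of $C$ are integral and $R_2$ is regular, so this divisor is Cartier. Let $z$ be a point at which $C$ is not regular. Apply Lemma~\ref{lem:class} to both projections $R_2\to\Sigma$. The class group at $z$ is $\bZ$, and each of $[F]$ and $[F']$ generates it. In this group,
\[
3[D]=[F']-[F]\in\{0,2,-2\},
\]
so $[D]=0$. Hence $D$ is Cartier, and $a$ extends to a section of $J$ over $R_2$. The equation $F'=a^3\otimes F$ and the compatibility with composition extend by separatedness.
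\end{proof}

\begin{proposition}\label{prop:iso}
The map $\rho\colon R_2\to R_1$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\Sigma'\subset\Sigma$ be the open set where $\gamma_\sigma$ has finite stabilizer in $\tG$, and let $R_i'$ be the restriction of $R_i$ to $\Sigma'$. Then $R_2'\to R_1'$ is quasi-finite, separated and birational, with normal target. By Zariski's main theorem, it identifies $R_2'$ with an open subgroupoid. The arrows of $R_1'$ with a given geometric source form an irreducible variety, which is the disjoint union of the open cosets $R_2'r$. So there is only one coset, and $R_2'=R_1'$.

By Corollary~\ref{cor:big} and Proposition~\ref{prop:smoothV}, the complement of $R_1'$ in $R_1$ has codimension at least $2$. As $\tG$ is affine, the map $R_1'=R_2'\to\tG$ extends to $R_1$. This gives an inverse to $\rho$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an equivalence of stacks over $\bZ$
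\[
\sX\cong[\Va/\tG]=[\bP(\Va)/\PGL_9]
\]
which takes $(C_\sigma,P,F_\sigma)$ to $\gamma_\sigma$. It identifies $[\Va/G]$ with the stack of quadruples $(C,P,\tau,\psi)$, where $(C,P)$ is a Weierstrass curve, $\tau$ is a trivialization of the tangent line along $P$, and $\psi\colon T\to\Jb$ is a $3$-covering.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:iso}. By Corollary~\ref{cor:finite}, the Picard group of $[\Va/\tG]$ is that of $[\bV/\tG]$, which is generated by the character $\det$. So the tangent line along $P$ is $\det^j$ for some $j$. The curve $y^2=x^5$ with the covering $a\mapsto a^3$ has a group $\bG_m$ of automorphisms acting faithfully on this line, so $j=\pm1$. Finally, $[\Va/G]$ is the stack of trivializations of $\det$.
\end{proof}

Over an algebraically closed field, admissible trivectors with the same $(C,P,\tau)$ are S-equivalent, because an invariant defines a regular function on $\Jb$.

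\begin{corollary}\label{cor:stable}
A trivector over a field is stable if and only if it is admissible and its curve is smooth. In that case $T\cong X(\gamma)$.
\end{corollary}

\begin{proof}
Stable trivectors are admissible by Corollary~\ref{cor:finite}. If $C$ is singular, then by Lemma~\ref{lem:orbits} the trivector is S-equivalent to one with infinite stabilizer, so it is not stable. The condition that $C$ be singular defines a nonempty hypersurface in the admissible locus. By Proposition~\ref{prop:known}(a), this accounts for all admissible non-stable points.

The arrows of $R_1$ with $a$ trivial fix $p=[e_5^*]$, since they do so over $\Sigma^0$. So $p$ descends along $\Sigma\to\sJ$ and defines a morphism $T\to X(\gamma)$. Over the stable locus of $\bV$ both sides are smooth and proper, and over $\bQ$ the map is an isomorphism by the construction of $\rho$. A line bundle on a family of abelian torsors over a connected base is ample on all fibers once it is ample on one. Applying this to the pullback of $\cO(1)$ shows that the map is finite. It is also birational with normal target, so it is an isomorphism.
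\end{proof}

So the objects of Theorem~\ref{thm:main} over a field with smooth curve and trivial $\PGL_9$-torsor give back \cite[Theorem 5.5]{RS}. The same description holds for all trivectors with finite stabilizer.

\begin{corollary}
Let $\bk$ be any field. The $G(\bk)$-orbits of trivectors with finite stabilizer correspond bijectively to the isomorphism classes of $(C,P,\tau,\psi)$, where $(C,P)$ is a Weierstrass curve with $J[3]$ finite, $\tau$ is a nonzero tangent vector at $P$, and
\[
\psi\in\ker(\rH^1(\bk;J[3])\to\rH^1(\bk;G)).
\]
Outside characteristic $3$, the condition on $J[3]$ always holds.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:isom}(a) and~\ref{lem:orbits}, the stabilizer is finite exactly when $J[3]$ is finite and $\psi$ lands in $J$. Then multiplication by $3$ on $J$ is faithfully flat, so these coverings are the $J[3]$-torsors. The trivial one comes from a trivector over $\bk$ by Proposition~\ref{prop:smoothJ}, and this defines $J[3]\to G$. Now use Corollary~\ref{cor:finite} and the fact that rational orbits are the objects of $[\bV/G](\bk)$ with trivial $G$-torsor.
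\end{proof}

\section{The inadmissible locus}\label{sec:inadm}

Let $Y=\bV\setminus\Va$. Call a trivector a \df{cube} if it lies in $W_1\wedge W_2\wedge W_3\cong W_1\otimes W_2\otimes W_3$ for some decomposition of $V_9$ into three subspaces $W_i$ of dimension $3$.

\subsection{A rank criterion}

We first work over $\bC$. Let $\fz=\fz_0\oplus\fz_1\oplus\fz_2$ be the centralizer of $\gamma$ in $\fe_8$, and put $d=\dim\fz_0$. Up to sign, the maps $\fg_0\to\fg_1$ and $\fg_2\to\fg_0$ given by $\ad\gamma$ are transposes. So $\dim\fz_2=d+4$, and
\begin{equation}\label{eq:dim}
\dim\fz=2d+4+\dim\fz_1.
\end{equation}
Let $\Omega$ be the open set where $\fz_1$ has its generic dimension $4$. Equivalently, $\gamma\wedge-\colon\bigwedge^3V_9\to\bigwedge^6V_9$ has rank $80$. We choose all $\fsl_2$-triples $(\nu,H,\nu^-)$ in $\fg_1\times\fg_0\times\fg_2$.

\begin{lemma}\label{lem:inOmega}
Every admissible trivector lies in $\Omega$.
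\end{lemma}

\begin{proof}
A nonempty closed substack of $\sX_\bC$ meets the fiber over $y^2=x^5$, since $\Jb$ is proper and $\bG_m$ contracts $\bA^8$ to the origin. For this curve $J$ is unipotent, so the corresponding subset of $\Jb$ contains a fixed point. By Lemma~\ref{lem:orbits}, the only fixed point is the sheaf of $\gamma_*$. So every admissible $\GL_9$-orbit has $\gamma_*$ in its closure, and it suffices to treat $\gamma_*$.

The stabilizer of $\gamma_*$ is $J$, so $d=2$. With the weights \eqref{eq:wts}, the element $H=-6\operatorname{diag}(w_i-28/9)$ satisfies $[H,\gamma_*]=2\gamma_*$. Since the stabilizer is unipotent, all semisimple elements of $\fg_0$ with this property are conjugate under it. So $H$ belongs to an $\fsl_2$-triple through $\gamma_*$. Its eigenvalues on $\fg_i$ are congruent to $2i$ modulo $6$. Hence $\dim\fz$ is the dimension of the centralizer of $H$ in $\fsl_9$, which is $12$. Now \eqref{eq:dim} gives $\dim\fz_1=4$.
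\end{proof}

The gradients of the basic invariants of $\fe_8$ are equivariant maps $v_j\colon\fe_8\to\fe_8$ of degrees $j=1,7,11,13,17,19,23,29$. Their values lie in the centralizer, and at a regular element they form a basis of it \cite{Kos}. For $\gamma\in\fg_1$ we have $v_j(\gamma)\in\fz_{j\bmod3}$.

\begin{lemma}\label{lem:pure}
The set $\Omega$ is the locus where $v_1,v_7,v_{13},v_{19}$ are independent. Every component of its complement has codimension at most $3$.
\end{lemma}

\begin{proof}
The $80\times80$ Pfaffians of the alternating map $\ad\gamma\colon\fg_1\to\fg_2=\fg_1^*$ define an element of $\bigwedge^4\fg_1$. It spans $\bigwedge^4\fz_1$ on $\Omega$ and vanishes elsewhere. On the set of trivectors that are regular in $\fe_8$, it is a unit times $v_1\wedge v_7\wedge v_{13}\wedge v_{19}$. The complement of that set has codimension at least $2$ by Lemma~\ref{lem:null}, so the unit is constant. This proves the first claim. It follows that the complex
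\[
0\to\cO^4\xrightarrow{\ v\ }\fg_1\otimes\cO\xrightarrow{\ \ad\gamma\ }\fg_1^*\otimes\cO\xrightarrow{\ v^T\ }\cO^4\to0
\]
is exact precisely on $\Omega$. By the acyclicity lemma and the Auslander--Buchsbaum formula, a free complex of length $3$ over a regular local ring of dimension greater than $3$ cannot have nonzero homology of finite length. This gives the second claim.
\end{proof}

Write $\gamma=s+\nu$ for the Jordan decomposition, and let $\fl$ be the centralizer of $s$. We may assume $s\in\fh$. Then $1+\theta+\theta^2=0$ on the root lattice. So each simple factor of $\fl$ is $\theta$-stable and has type $A_2$, $D_4$, $E_6$ or $E_8$, and $\theta$ is outer only on $D_4$. The Levi subalgebras of $\fe_8$ with such factors have types
\[
\emptyset,\quad A_2,\quad2A_2,\quad D_4,\quad D_4+A_2,\quad E_6,\quad E_8.
\]
The center of $\fl$ lies half in $\fg_1$ and half in $\fg_2$. The facts about nilpotent orbits used below can be read from the weighted Dynkin diagrams and centralizers listed in \cite[\S13.1]{Carter}.

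\begin{lemma}\label{lem:single}
If $\gamma\in\Omega$, then $\dim\fz\le12$, and the $E_8$-orbit of $\gamma$ meets $\fg_1$ in a single $G$-orbit.
\end{lemma}

\begin{proof}
Each $v_j(\gamma)$ is the gradient of an invariant of $\fl$. So it lies in the span of the center of $\fl$ and the gradients at $\nu$ of the basic invariants of the simple factors. Choose these invariants to be $\theta$-eigenvectors. In each factor exactly half of the gradients preserve $\fg_1$, and their degrees are shown below. Together with the center they supply four vectors in $\fg_1$, so by Lemma~\ref{lem:pure} none of them vanishes at $\nu$.

A nonzero gradient of degree $j$ is an eigenvector of $\ad H$ with eigenvalue $2j$. Also, the orbit of $\nu$ is $\theta$-stable. This leaves the following possibilities for the component of $\nu$ in each factor.
\[
\begin{array}{c|c|c|c}
\text{factor}&\text{degrees}&\text{orbit}&\text{codimension in the nilpotent cone}\\\hline
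A_2&1&A_2,\ A_1&0,\ 2\\
D_4&1,3&D_4,\ D_4(a_1)&0,\ 2\\
E_6&1,4,7&E_6,\ E_6(a_1),\ D_5&0,\ 2,\ 4\\
E_8&1,7,13,19&E_8,\ E_8(a_1),\ E_8(a_2)&0,\ 2,\ 4
\end{array}
\]
For each type of $\fl$ the codimensions add up to at most $4$, so $\dim\fz\le12$.

Let $Z$ be the centralizer of $\gamma$ in $E_8$. If $g\gamma\in\fg_1$, then $g^{-1}\theta(g)$ is a cocycle in $Z$, and $g\gamma\in G\gamma$ if its class is trivial. So it suffices to prove $\rH^1(\langle\theta\rangle;Z)=1$. We may replace $Z$ by its reductive part $S$, the centralizer of $s,\nu,H,\nu^-$.

In the adjoint group of each factor, the reductive centralizers of the listed orbits are trivial, except for $A_1\subset A_2$ and $D_5\subset E_6$. In those two cases the reductive centralizer is $\bG_m$, with cocharacters generated by a minuscule coweight $\varpi$, which has order $3$ modulo coroots. Since $E_8$ is adjoint, its Levi subgroups have connected centers. So $S$ is a torus, and its cocharacter lattice $\Lambda$ surjects onto $\bigoplus\bZ\varpi$. Since $E_8$ is simply connected and $\theta$ fixes nothing in the center of $\fl$, the group $\Lambda^\theta$ lies in the coroot lattice of $\fl$, hence in $\bigoplus3\bZ\varpi$. But $1+\theta+\theta^2$ sends any lift of $\varpi$ to $3\varpi$. Therefore
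\[
\rH^1(\langle\theta\rangle;S)=\Lambda^\theta/(1+\theta+\theta^2)\Lambda=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rank}
The admissible locus over $\bC$ is $\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbits}, the curve $y^2=x^5$ gives admissible trivectors with $d=0,1,2$. They are S-equivalent to $\gamma_*$, hence nilpotent. By Lemma~\ref{lem:inOmega} and \eqref{eq:dim}, their centralizers have dimensions $8,10,12$. So they represent $E_8$, $E_8(a_1)$ and $E_8(a_2)$, which are all the nilpotent orbits with $\dim\fz\le12$.

Let $\gamma\in\Omega$. Every sheet of $\fe_8$ contains a nilpotent orbit, so by Lemma~\ref{lem:single} a sheet through $\gamma$ contains one of these three trivectors, say $e$. Complete it to a triple $(e,H,e^-)$. Katsylo's theorem \cite{Katsylo} says that each orbit in the sheet meets the slice $e+\ker\ad e^-$ in exactly one orbit of the centralizer of the triple. That centralizer is trivial here, so the $E_8$-orbit of $\gamma$ meets the slice in one point $\gamma'$.

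The map $\zeta^{-1}\theta$ preserves both the orbit and the slice. It therefore fixes $\gamma'$, so $\gamma'\in\fg_1$. The operators $t^2t^{-H}$ contract $\gamma'$ to $e$, so $\gamma'$ is admissible. By Lemma~\ref{lem:single}, so is $\gamma$.
\end{proof}

\begin{proposition}\label{prop:Y0}
The set $Y_\bC$ is the closure of $G\fh'$, and is irreducible of dimension $81$.
\end{proposition}

\begin{proof}
In a factor of type $A_2$, the degree $0$ part consists of the diagonal matrices and the degree $1$ part is $\langle E_{12},E_{23},E_{31}\rangle$. A nonzero component of $\nu$ contributes $1$ to $\dim\fz_1$. A zero component contributes $3$ to $\dim\fz_1$ and $2$ to $d$. In particular, the closure of $G\fh'$ lies in $Y$ and has dimension $78+3$.

Let $\gamma$ be a general point of a component of $Y_\bC$, and let $2r$ be the semisimple rank of $\fl$. By \S\ref{ss:e8}, the component has dimension at most $(80-d)+(4-r)$. So $d+r\le3$ by Lemma~\ref{lem:pure}. Also $d\ge1$ by Corollary~\ref{cor:finite}, and hence $r\ge1$. If $\fl$ has type $A_2$ or $2A_2$, the first paragraph forces $d=2$, $r=1$ and $\nu=0$, so $\gamma\in G\fh'$.

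The remaining case is type $D_4$ with $d=1$. Here $\nu$ is an unstable ternary cubic for $\fl\cap\fg_0=\fsl_3$. Only one such orbit has a $1$-dimensional stabilizer, that of a conic with a tangent line. So $G\gamma$ is the only orbit with $d=1$ in its S-equivalence class. This class contains a non-stable point with finite stabilizer, which is admissible and has a singular curve. By Lemma~\ref{lem:orbits}, the class then contains an admissible point with $d=1$. This contradicts $\gamma\in Y$.
\end{proof}

\subsection{Odd characteristic}

\begin{lemma}\label{lem:Yp}
For every odd prime $p$, the geometric fiber of $Y$ in characteristic $p$ is irreducible of dimension $81$.
\end{lemma}

\begin{proof}
Work over the spectrum $S$ of the Witt vectors of $\overline{\mathbf F}_p$, and fix a prime $\ell\ne p$. Call a finite type stack $\pi\colon Z\to S$ \df{good} if all sheaves $\mathrm R^i\pi_!\bQ_\ell$ are lisse; see \cite{LO} for the formalism. If two of a stack, a closed substack and its complement are good, so is the third. Goodness is unchanged by universal homeomorphisms and passes to quotients by finite groups. A torsor under $\PGL_9$ or $\bG_a\rtimes\bG_m$ is good if and only if its base is, by the Leray spectral sequence and descending induction on $i$.

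We claim that $\sX$ is good. Over $S$, the stack $\sW$ is the space of curves $y^2=f$ modulo $\bG_a\rtimes\bG_m$. Stratify this space by the multiplicities $\lambda_i$ of the roots of $f$. It suffices to treat the pullback of $\sX$ to the configuration space $M$ of distinct points $x_i\in\bA^1$, where $f=\prod(x-x_i)^{\lambda_i}$. By Lemma~\ref{lem:orbits}, this pullback has one stratum for each $u=\prod(x-x_i)^{\mu_i}$ with $2\mu_i\le\lambda_i$. Up to a universal homeomorphism, the stratum is the quotient of $\Pic^0C'$ by $J$ acting through cubes.

This stratum maps smoothly to the quotient by the ordinary action, which is $BK_u$. Each geometric fiber is a $J[3]$-gerbe over $J/3J$. The groups $J/3J$ and $J[3]^0_{\rm red}$ are connected unipotent of the same dimension, so the compactly supported cohomology of the fiber is $\bQ_\ell$ in degree $0$. Using the trace map, we may therefore replace the stratum by $BK_u$.

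The group $K_u$ is an extension of a torus over $M$, of rank $\#\{i\mid\lambda_i=2\mu_i\}$, by a split unipotent group. So the compactly supported direct images from $BK_u$ to $M$ are lisse. Now $M$ is the complement of a relative normal crossings divisor in a smooth proper $S$-scheme, and $S$ has generic characteristic $0$. In this situation every lisse sheaf on $M$ is tame, and its compactly supported direct images on $S$ are lisse \cite[\S4.7]{Katz}. This proves the claim.

By Theorem~\ref{thm:main}, $\bP(\Va)$ is good, and hence so is the projective scheme $Z=\bP(Y)$. So the map $\rH^*(Z_s)\to\rH^*(Z_{\bar\eta})$ from the special fiber to the geometric generic fiber is an isomorphism. It factors through $\rH^*(Z_s')$, where $Z'$ is the closure of the generic fiber. Suppose that $Z_s$ has a component of dimension $m$ not contained in $Z'$. The class of a general point of that component is nonzero in $\rH^{2m}(Z_s)$ and restricts to zero on $Z_s'$, which is impossible. So $Z_s=Z_s'$ as sets, and this has pure dimension $80$. Its top cohomology has rank $1$ by Proposition~\ref{prop:Y0}, so it is irreducible.
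\end{proof}

\begin{theorem}\label{thm:range}
Over an algebraically closed field of characteristic different from $2$, the inadmissible locus is the closure of the set of cubes. It is irreducible of codimension $3$. In characteristic $0$, it is also the locus where $\gamma\wedge-\colon\bigwedge^3V_9\to\bigwedge^6V_9$ has rank less than $80$.
\end{theorem}

\begin{proof}
The cubes form an irreducible set of dimension at most $54+27=81$. For equality it suffices that, at a general cube, the six infinitesimal actions $\operatorname{Hom}(W_j,W_i)\to\bigwedge^2W_i\otimes W_k$ be invertible. If the slices of the cube along $W_i$ are the matrices $1,N,N'$, then the determinant of this map is Strassen's invariant $\pm\det(NN'-N'N)$. This is nonzero when $N$ is diagonal with distinct entries and $N'$ is a cyclic permutation. So the dimension is $81$ in every characteristic.

The points of $\fh'$ are cubes for the subspaces $\langle e_1,e_6,e_8\rangle$, $\langle e_2,e_4,e_9\rangle$, $\langle e_3,e_5,e_7\rangle$. So Propositions~\ref{prop:rank} and~\ref{prop:Y0} give the theorem in characteristic $0$. Cubes lift to characteristic $0$ and $Y$ is closed, so they are inadmissible in every characteristic. Now apply Lemma~\ref{lem:Yp}.
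\end{proof}

\begin{remark}
This shows that the range of Theorem~\ref{thm:main} is optimal over $\bZ[1/2]$. Any larger invariant open subscheme meets $\fh'$ in characteristic $0$. The stabilizer of a point of $\fh'$ contains the torus which scales the three subspaces above, as well as the permutation $(123)(456)(789)$, which permutes them cyclically. It is not commutative, so it cannot be a subgroup of a Jacobian.
\end{remark}

\section{Complements}\label{sec:comp}

\subsection{The curve of an arbitrary trivector}

The $3$-covering does not extend over $Y$, but the curve does. The analogous statement for ternary cubics is in \cite{ART}; see \cite[Part 2]{FR} for the relation between invariants of trivectors and Weierstrass equations.

\begin{proposition}\label{prop:all}
The morphism $[\Va/\tG]\to\sW$ extends to $[\bV/\tG]$. It is given by an equation \eqref{eq:W} in which $a_i\in\bZ[\bV]$ is homogeneous of degree $3i$.
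\end{proposition}

\begin{proof}
By Corollary~\ref{cor:finite} and Proposition~\ref{prop:Y0}, $Y$ has codimension $3$ in the regular scheme $\bV$. So $\rH^0(\Va;\cO)=\bZ[\bV]$ and $\rH^1(\Va;\cO)=0$. The Weierstrass equations normalized by $\tau$ form a $U$-torsor over $\Va$, which is equivariant for scalars. Since $U$ is filtered by copies of $\bG_a$, this torsor has an equivariant section, and this gives homogeneous polynomials $a_i$. Their degrees follow from the fact that the scalar $\lambda\in\tG$ has determinant $\lambda^3$. The action of $\tG$ on the curve is given by a morphism $\tG\times\Va\to\Gamma$, which extends because $\Gamma$ is affine.
\end{proof}

In particular, every integral trivector has an integral Weierstrass model with the same discriminant. For soluble trivectors there is a converse.

\subsection{Minimization}

The following is a genus $2$ counterpart of the minimization theorem of \cite{CFS}. For $R=\bZ$, it removes the ambiguity at $3$ from the theorem of \cite{FR}.

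\begin{theorem}\label{thm:min}
Let $R$ be a Dedekind domain with fraction field $K$. Let $\gamma\in\bigwedge^3K^9$ be stable, and assume that $X(\gamma)$ has a point over the completion $K_v$ at every maximal ideal $v$. Let $(C,P)$ be any Weierstrass curve over $R$ whose generic fiber is the curve of $\gamma$. Then there are a lattice $M\subset K^9$ and a fractional ideal $\mathfrak a$ such that $\gamma$ is an admissible element of $\mathfrak a\bigwedge^3M$ with curve $(C,P)$.

If $R$ is principal, then for any tangent vector $\tau$ trivializing the tangent line along $P$, the $K^\times\times\GL_9(K)$-orbit of $\gamma$ contains an element of $\Va(R)$ with curve $(C,P,\tau)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:stable}, there is a point $t\in T(K_v)$. Since $\Jb$ is proper, $\psi(t)$ extends to a point of $\Jb(R_v)$. By Proposition~\ref{prop:smoothJ}, this lifts to some $\sigma_v\in\Sigma(R_v)$. Theorem~\ref{thm:main} gives $g_v\in\tG(K_v)$ with $\gamma=g_v\gamma_{\sigma_v}$, inducing the given identification of curves. For almost all $v$, the trivector $\gamma$ is already integral, with stable reduction and curve $C$, and there we take $g_v=1$ instead.

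Since $\tG=(\bG_m\times\GL_9)/\bG_m$, we can lift $g_v$ to $(\lambda_v,h_v)\in K_v^\times\times\GL_9(K_v)$. Define $\mathfrak a$ and $M$ by $\mathfrak a_v=\lambda_vR_v$ and $M_v=h_vR_v^9$. The resulting model is admissible, and its curve agrees with $C$ over $K$ and over every $R_v$, hence over $R$. If $R$ is principal, choose bases of $\mathfrak a$ and $M$, and adjust $\tau$ by an element of $\GL_9(R)$ of suitable determinant.
\end{proof}

Over a global field, \cite[Proposition 6.1]{RS} shows that every element of the $3$-Selmer group comes from such a $\gamma$. Locally we can also list all the admissible integral models.

\begin{corollary}
Let $R$ be the ring of integers of a nonarchimedean local field $K$, and let $(C,P,\tau)$ be defined over $R$, with smooth generic fiber. The $G(R)$-orbits in $\Va(R)$ with this curve correspond bijectively to the elements of $J(K)/3J(R)$, taken modulo the automorphisms of $(C,P,\tau)$.
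\end{corollary}

\begin{proof}
By Lang's theorem and Hensel's lemma, torsors over $R$ under $G$ and $J$ are trivial. Now apply Theorem~\ref{thm:main}, using $\Jb(R)=J(K)$.
\end{proof}

\end{document}
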